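\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Thermal emissivity without a loss floor for finite three-dimensional photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove from Maxwell's equations that material absorption does not limit the depth, width, or angular range of a gap in thermal emissivity. Given any set of directions and frequencies in a finite band, we construct a crystal of finite thickness whose emissivity is arbitrarily close, in the mean, to zero on that set and to one in the rest of the band, for all polarizations. The crystal consists of vacuum and a single absorbing material, however lossy. No one-dimensional structure can do this, and we give an explicit floor for its hemispherical emissivity.
\end{abstract}

\maketitle

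\section{INTRODUCTION}

Periodic dielectrics can forbid the propagation of light in all directions over a band of frequencies~\cite{yab,john}, and numerical designs now do so at an index contrast of only 1.55~\cite{itin}. These results, like the theory of omnidirectional multilayer mirrors~\cite{fink}, concern transparent materials.

Thermal emission from finite crystals was calculated in one dimension by Cornelius and Dowling~\cite{cornelius} and measured in three by Lin et al.~\cite{lin}. Stimpson and Dowling~\cite{stimpson} computed it for an inverted opal with $\epsilon=12+i/10$ on a substrate with $\epsilon_s=12+7i$. They found a nearly angle-independent, though incomplete, gap in the emissivity, with blackbody emission at band-edge resonances. Light reflected by such a crystal is partly absorbed in the first few layers, so one may ask whether the material sets a floor below which no geometry can go.

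For one frequency at normal incidence it does not, because thin absorbing layers can be put at the nodes of a standing wave. This is the Borrmann effect~\cite{borrmann}, applied to mirrors by Spiller~\cite{spiller}. Lossy gratings can also suppress the emission of a localized source in the limit of zero bandwidth~\cite{strekha}. In the other direction, Abdelrahman and Monticone~\cite{monticone}, following Ref.~\cite{kuang}, bounded the reflectance of an arbitrary lossy structure. Their bound tends to one as the thickness grows, but it concerns a single incident wave and supplies no structure. We know of no earlier construction that removes the floor over a band or over the hemisphere. We shall do both at once.

Set $c=1$ and let $z$ point down into a structure that rests on a flat substrate of any finite thickness. All materials are nonmagnetic and isotropic. A plane wave of frequency $\omega$, direction $\mathbf n$, and polarization $\mathbf e$ has reflectance ${\cal R}$ and transmittance ${\cal T}$, summed over diffraction orders. By Kirchhoff's law, the emissivity into the reversed wave is ${\cal E}=1-{\cal R}-{\cal T}$.

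\begin{theorem}
Let $B=[\omega_1,\omega_2]$ with $\omega_1>0$, let $K$ be a compact subset of $\{\mathrm{Im}\,\epsilon>0\}$, and let ${\cal E}_0(\omega,\mathbf n)$ be any measurable function with values $0$ and $1$. For every $\delta>0$ there is a polyhedral region $V$ of finite thickness, periodic in $x$ and $y$, such that
\begin{equation}
\int_B d\omega\int_{n_z>0}\!d\Omega\;
\sup_{\mathbf e}\sup_{\epsilon,\epsilon_s\in K}|{\cal E}-{\cal E}_0|<\delta .
\label{main}
\end{equation}
Here $V$ has permittivity $\epsilon$, the substrate has permittivity $\epsilon_s$, and the rest is vacuum.
\end{theorem}

Because the supremum is inside the integral, the same geometry works for every dispersion law with values in $K$, dielectric or metallic.

\section{THEORY}

\subsection{One-dimensional case}

We first show that planar structures do have a floor. Consider any finite stack of vacuum and absorbing layers. Suppose that $\chi=\epsilon-1$ obeys $\mathrm{Im}\,\chi\ge\chi_1>0$ and $|\chi|\le\chi_2$ in the matter, and that the matter, substrate included, has a total thickness of at least one vacuum wavelength. Let $\bar{\cal E}$ be the average of ${\cal E}$ over polarizations and over directions, with weight $n_z\,d\Omega/\pi$. Then
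\begin{equation}
\bar{\cal E}\ge\frac{9\pi}{32}\,\frac{\chi_1}{(1+2\pi\chi_2)^2}.
\label{floor}
\end{equation}

To see this, take $\omega=1$ and $p=n_z$. The $s$-polarized field satisfies
\begin{equation}
E(z)=E_0(z)-\int_{-\infty}^z\frac{\sin p(z-z')}{p}\,\chi(z')E(z')\,dz',
\end{equation}
where $E_0=e^{ipz}+re^{-ipz}$. Let $X$ consist of the first $b=2\pi$ units of length occupied by matter, and take norms in $L^2(X)$. The Cauchy--Schwarz inequality gives $\|E_0\|\le(1+\chi_2b/p)\|E\|$. Minimizing over $r$ gives $\|E_0\|^2\ge b(1-|w|^2)$, with $w(p)=b^{-1}\int_Xe^{2ipz}dz$. Hence
\begin{equation}
{\cal E}_s=\frac1p\int\mathrm{Im}\,\chi\,|E|^2dz
\ge\frac{\chi_1b\,p\,(1-|w|^2)}{(1+\chi_2b)^2}.
\end{equation}
Now $|w|\le1$, and $\int_0^\infty|w|^2dp=\pi/2b=1/4$ by Plancherel's theorem. Therefore
\[
\int_0^1p^2(1-|w|^2)\,dp\ge\int_0^{3/4}p^2dp=\frac9{64}.
\]
Since $\bar{\cal E}\ge\int_0^1{\cal E}_s\,p\,dp$, Eq.~(\ref{floor}) follows.

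\subsection{Three-dimensional model}

By a \emph{plate} we mean a structure of finite thickness that is periodic in two directions. An incident plane wave is \emph{regular} if no diffraction order runs exactly parallel to the plate. Regular waves form an open set, and for each direction only finitely many frequencies in $B$ are irregular.

The polarization $\mathbf P=\chi\mathbf E$ solves
\begin{equation}
(\chi^{-1}-\hat G)\mathbf P=\mathbf E_{\rm inc}
\label{volume}
\end{equation}
in $L^2$ of the matter in one cell. Here $\hat G$ is the outgoing Bloch-periodic Green operator of vacuum. Its expansion in diffraction orders shows that it is bounded and depends smoothly on a regular incident wave. The quantity $\mathrm{Im}\langle\mathbf P,\hat G\mathbf P\rangle$ is proportional to the radiated power and so is nonnegative, while $\mathrm{Im}\,\chi^{-1}<0$. By the Lax--Milgram theorem, Eq.~(\ref{volume}) is uniquely solvable. The flux-normalized scattering matrix $S$ is thus smooth at regular waves and holomorphic in $\epsilon$ and $\epsilon_s$.

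Analyticity in the permittivity, a standard tool for composites~\cite{milton}, lets us work with the simple conductors
\begin{equation}
\epsilon=1+i\sigma/\omega,\qquad \epsilon_s=1+i\sigma_s/\omega,
\label{conductor}
\end{equation}
where $\sigma,\sigma_s\in[1,2]$. Write $N$ for the polarization average of ${\cal R}+{\cal T}$.

\begin{lemma}
For each $\delta>0$ there is a $\delta'>0$, depending only on $\delta$, $B$, and $K$, with the following property. Fix any plate with its substrate, a regular wave with $\omega\in B$, and $\tau\in\{0,1\}$. If $\iint|N-\tau|\,d\sigma\,d\sigma_s\le\delta'$ for the conductors (\ref{conductor}), then $|{\cal R}+{\cal T}-\tau|\le\delta$ for every polarization and all $\epsilon,\epsilon_s\in K$.
\end{lemma}

\emph{Proof.} Collect the outgoing amplitudes for two orthogonal polarizations in a vector $b$, normalized so that $|b|^2=N\le1$. It is holomorphic in $\zeta=\omega(\epsilon-1,\epsilon_s-1)$ on a product of upper half-planes. For each polarization, $|{\cal R}+{\cal T}-\tau|\le2|N-\tau|$. If the lemma fails, there are such functions $b_j$ whose integrals tend to zero, and points $\zeta_j$ in a compact set at which $|N-\tau|>\delta/2$. For any unit vectors $v_j$, Montel's theorem gives a locally uniformly convergent subsequence of $\langle v_j,b_j\rangle$.

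If $\tau=0$, take $v_j$ along $b_j(\zeta_j)$. The limit vanishes on the square $\zeta=(i\sigma,i\sigma_s)$, hence everywhere, which is a contradiction. If $\tau=1$, take $v_j$ along $b_j$ at a point of that square where $|b_j|\to1$. The limit attains modulus one and is constant by the maximum principle. Thus $|b_j(\zeta_j)|\to1$, again a contradiction. $\square$

For the conductors (\ref{conductor}), the time-dependent field $u=(\mathbf E,\mathbf H)$ obeys
\begin{equation}
{\cal L}u\equiv\partial_tu+A(\nabla)u+\sigma(\mathbf x)(\mathbf E,0)=0,
\end{equation}
where $A(\xi)=\sum_j\xi_jA_j$ maps $u$ to $(-\xi\times\mathbf H,\xi\times\mathbf E)$. We use the $L^2$ norm over all space, or over one cell for laterally periodic fields. This norm cannot increase with time. By Duhamel's formula, a trial field $w$ with the correct initial value satisfies
\begin{equation}
\|u-w\|\le\int\|{\cal L}w\|\,dt+\sum\|\mbox{jumps of }w\|.
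\label{duhamel}
\end{equation}
In particular, a stray pulse may be discarded at the cost of its norm, whatever happens to it later.

A \emph{packet} of scale $L$ is a field
\begin{equation}
\frac{e^{i\omega(\mathbf n\cdot\mathbf x-t)}}{\sqrt{2L^3}}\,
(\mathbf F,\mathbf n\times\mathbf F)\!\left(\frac{\mathbf x-\mathbf nt}{L}\right),
\label{packet}
\end{equation}
with a smooth envelope $\mathbf F\perp\mathbf n$ of compact support in space or in the cell. The next lemma is geometrical optics in the manner of Lax~\cite{lax}.

\begin{lemma}
As $L\to\infty$, the following rules hold with error $o(1)$ in Eq.~(\ref{duhamel}).

(a) A packet that stays at a distance of order $L$ from matter keeps the form (\ref{packet}) for a time $O(L)$.

(b) Let a packet with a regular carrier wave cross the plane $\Sigma$ of a fixed plate. To each outgoing order assign the packet whose envelope on $\Sigma$ is the incident envelope times the stationary amplitude matrix. Suppose that, during the crossing, the matter within a distance of order $L$ of these packets coincides with the plate. Then the incident packet turns into their sum. They are asymptotically orthogonal and carry the same energy fractions as the stationary orders.

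(c) A packet at a distance of order $L$ from a horizontal half-space that contains all the matter extends as a free wave to $t=+\infty$ if it is receding, and to $t=-\infty$ if it is approaching.

(d) For fields of lateral period $L$, a packet that travels along $\pm z$ across an empty gap of width $fL^2+O(L)$ arrives with envelope $e^{if\Delta/2\omega}\mathbf F$. Here $\Delta$ is the lateral Laplacian on the unit torus.
\end{lemma}

\emph{Proof.} (a) By linearity, take a scalar envelope $F$ times a vector $u_0$ with $A(\mathbf n)u_0=u_0$. The vector $(A_j-n_j)u_0$ is orthogonal to this eigenspace, because the energy flux of every such wave is $\mathbf n$ times its energy density. We can therefore solve $i\omega[A(\mathbf n)-1]u_j=-(A_j-n_j)u_0$. Replacing $Fu_0$ by $Fu_0+L^{-1}\sum_ju_j\partial_jF$ leaves a residual of norm $O(L^{-2})$.

(b) Write the stationary solution of the plate as $W+\sum_m\vartheta_m\Phi_m$. The $\Phi_m$ are the incident and outgoing plane waves. Each $\vartheta_m$ is a smooth step in the normal coordinate, zero on the plate and one far out on the side where $\Phi_m$ lives. The remainder $W$ is Bloch periodic and decays exponentially away from $\Sigma$.

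Let $F_\Sigma$ be the incident envelope on $\Sigma$, extended to be constant in the normal direction. Let $w_m$ be the packets, corrected as in (a), and put
\[
w=L^{-3/2}e^{-i\omega t}F_\Sigma W+\sum_m\vartheta_mw_m .
\]
If every envelope were replaced by the local value of $F_\Sigma$, the terms of ${\cal L}w$ without envelope derivatives would cancel by the stationary equation. Where $\vartheta_m'\ne0$, the envelopes differ from $F_\Sigma$ by $O(1/L)$. The derivatives of $F_\Sigma$ are also $O(1/L)$. Apart from the residual in (a), ${\cal L}w$ is therefore of local size $L^{-5/2}$, exponentially confined to $\Sigma$, on an area $O(L^2)$. Its norm is $O(L^{-3/2})$ for a time $O(L)$. The tail of $W$ on other matter is exponentially small. The energy fractions follow by integrating the flux through $\Sigma$, and orthogonality follows from the Riemann--Lebesgue lemma.

(c) Apply to the initial packet a smooth Fourier multiplier $\Pi(\mathbf k)$ that projects onto positive-frequency waves with $\mathbf k$ in a small fixed neighborhood of $\omega\mathbf n$. This changes it by $O(1/L)$. Free evolution then has the kernel $(2\pi)^{-3}\int e^{i(\mathbf k\cdot\mathbf x-|\mathbf k|t)}\Pi\,d\mathbf k$. Where $zn_zt\le0$, the gradient of the phase is at least a constant times $|\mathbf x|+|t|$. Integration by parts shows that the norm of the wave in the half-space is $O((L+|t|)^{-j})$ for every $j$.

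(d) Use the same free wave. The matter behind it is treated as in (c). On the matter ahead, its norm is $O(L^{-j})$ until it comes within a distance of order $L$, because free waves have speed at most one and $\Pi$ has a rapidly decreasing kernel. Finally, for $\mathbf k=\omega\mathbf n+\xi/L$,
\[
|\mathbf k|=|k_z|+\frac{|\xi_\parallel|^2}{2\omega L^2}+O(|\xi|^3L^{-3}),
\]
and Plancherel's theorem gives the stated envelope. $\square$

We return to the frequency domain in the usual way. For an incoming free wave $a$ with a smooth spectrum of regular waves, superposing stationary solutions gives a solution that approaches $a$ in the past and $Sa$ in the future. Since the norm cannot increase, this extends to all square-integrable $a$. Lemma~2 and Eq.~(\ref{duhamel}) therefore estimate $Sa$. We use this in two ways.

First, take a laterally uniform pulse at normal incidence, with envelope $\mathbf e\,g$ and $\|g\|=1$. Suppose that it emerges, with error $\delta$, delayed by $D$ and multiplied by a step function $\tau(\omega)$. With $\omega'=\omega+\xi/L$, this says that
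\begin{equation}
\int|\hat g(\xi)|^2\,|S(\omega')\mathbf e-\tau(\omega)e^{i\omega'D}\mathbf e|^2d\xi
\le\delta^2+o(1),
\label{pulse}
\end{equation}
where the second $\mathbf e$ stands in the outgoing zeroth order. If $g$ is independent of $\omega$, integration over $\omega$ removes the smoothing as $L\to\infty$, since $S$ is bounded. We say that a response is realized \emph{to any accuracy} if, for every $\delta$, some plate has amplitude error less than $\delta$ outside a subset of $(\omega,\sigma)\in B\times[1,2]$ of measure $\delta$. By Eq.~(\ref{pulse}) and Markov's inequality, it suffices to check this on pulses.

Second, let $a_{\mathbf y}$ be a localized packet with envelope $\mathbf eF$, $\|F\|=1$, translated laterally by $\mathbf y$. Averaging $\mathbf y$ over a cell removes the cross terms between incident waves that differ by a reciprocal lattice vector. Averaging also over two orthogonal polarizations gives
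\begin{equation}
\langle\|Sa_{\mathbf y}\|^2\rangle=\int|\hat F(\xi)|^2N(\omega\mathbf n+\xi/L)\,d\xi+o(1).
\label{average}
\end{equation}

\section{RESULTS}

The crystal is built in stages. Each stage treats the plates of earlier stages as fixed and has its own, much larger, scale $L$. The target for ${\cal R}+{\cal T}$ is $\tau=1-{\cal E}_0$. The materials are the conductors (\ref{conductor}) until the last step, and constants in $O(\delta)$ do not depend on the geometry.

\subsection{Flat elements}

At normal incidence on a stack, write $E=\alpha e^{i\omega z}+\beta e^{-i\omega z}$. The amplitudes are constant in vacuum, and in the matter
\begin{equation}
\alpha'=-\frac\sigma2(\alpha+\beta e^{-2i\omega z}),\quad
\beta'=\frac\sigma2(\alpha e^{2i\omega z}+\beta).
\end{equation}
Divide a total thickness $b$ into many equal sheets, starting at $z=0$, and use the accumulated thickness as the independent variable. At half-wave spacing, $e^{2i\omega z}\to1$ as the number of sheets grows. Then $\alpha+\beta$ is constant, and the reflection and transmission amplitudes tend to
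\[
r=-\frac{\sigma b}{2+\sigma b},\qquad t=\frac2{2+\sigma b}.
\]
This is the mirror of Refs.~\cite{borrmann,spiller}. At quarter-wave spacing, $e^{2i\omega z}$ alternates in sign and averages to zero, so $r\to0$ and $t\to e^{-\sigma b/2}$. Both limits are uniform in $\sigma$.

Let $\tau(\omega)$ be a step function with values $0$ and $1$. Taking $b$ large and using continuity and compactness, we can divide $B$ into finitely many intervals $B_j$, each with a stack for which
\begin{equation}
|r+\tau|+|t|<\delta\quad\mbox{on }B_j\times[1,2].
\label{stack}
\end{equation}

We also need a single sheet of thickness $h$ at a small grazing angle $\theta$. As $h\to\infty$, its transmission vanishes and its reflection amplitudes tend to the Fresnel values
\begin{equation}
r_s=\frac{\sin\theta-\gamma}{\sin\theta+\gamma},\qquad
r_p=\frac{\epsilon\sin\theta-\gamma}{\epsilon\sin\theta+\gamma},
\label{fresnel}
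\end{equation}
where $\gamma^2=\epsilon-\cos^2\theta$. Both equal $-1+O(\theta)$ uniformly, since $|\gamma|^2\ge1/\omega_2$.

\subsection{Delay plates}

Place such sheets as slats along the planes $x=jL+z\tan\theta$, for integer $j$ and $0\le z\le L(1+\cos2\theta)\cot\theta$. A vertical ray at $x=Lx_0$, with $0<x_0<1$, strikes a slat at $z_1=Lx_0\cot\theta$ and the neighboring slat at $z_2=z_1+L\cos2\theta\cot\theta$. It is then vertical again. A third impact would occur at $z_2+L\cot\theta$, which lies below the plate. All these rays are thus reflected exactly twice, with the same lateral shift and the same delay
\[
D=2(L\cos\theta-h)\sin\theta .
\]

Choose $\theta<\delta$. Cut a uniform pulse off near the integer values of $x_0$, at a cost $\delta$, and split the rest into finitely many packets small enough for Lemma~2(b). Their number does not depend on $h$ or $L$. Choose $h$ so large that the departures from Eq.~(\ref{fresnel}), including transmitted packets, total less than $\delta$. For large $L$, the pieces reassemble into the delayed pulse with error $O(\delta)$.

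Hence normal transmission $e^{i\omega D}$ is realized to any accuracy, for both polarizations and every sufficiently large $D$. By inversion symmetry, the same holds for incidence from below.

\subsection{A broadband plate for normal incidence}

A mosaic of delay plates is a nearly lossless phase screen. We use it to send each frequency to its own stack, as in a folded pulse shaper~\cite{weiner}. Let $Q=[-\frac12,\frac12]^2$, regarded as a torus.

\begin{lemma}
Given the intervals $B_j$ and $\delta>0$, there are $f>0$, a real step function $\phi$ on $Q$, and a polygonal partition $\{Q_j\}$ of $Q$ such that $v_\omega=e^{if\Delta/2\omega}e^{i\omega\phi}$ satisfies
\begin{equation}
\|v_\omega+v_\omega^*\|=O(\delta),\qquad
\|v_\omega\|_{L^2(Q\setminus Q_j)}=O(\delta)
\label{sort}
\end{equation}
for $\omega\in B_j$, apart from frequencies of total measure $\delta$.
\end{lemma}

\emph{Proof.} We combine a lens with an odd grating:
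\[
\phi(Y)=\psi(Y)-\frac{|Y|^2}{2f},\quad
\psi(Y)=\frac1{\omega_2}\sum_{i=1}^d\sin(Mq_i\cdot Y).
\]
Then $e^{i\omega\psi}=\sum_{m\in\mathbb Z^d}c_me^{iMq(m)\cdot Y}$, where $q(m)=\sum m_iq_i$ and $c_m=\prod_iJ_{m_i}(\omega/\omega_2)$. The series converges absolutely, uniformly on $B$, and $\sum c_m^2=1$.

The indices with no entry $\pm1$ have total weight $[1-2J_1(\omega/\omega_2)^2]^d$, which tends to zero uniformly on $B$. For large $d$, therefore, a finite set ${\cal M}$ of indices, each with an entry $\pm1$, carries weight at least $1-\delta^2$. Two members of ${\cal M}$ are parallel only if they are equal or opposite.

Choose the $q_i\in\mathbb R^2$ so that $q(m)\ne0$ for $m\ne0$, and so that $q(m)$ and $q(m')$ are parallel only if $m$ and $m'$ are. This excludes only the zero sets of countably many nonzero polynomials. The map $(m,\omega)\mapsto q(m)/\omega$ is now one-to-one on ${\cal M}\times B$. Shrink the $B_j$ to disjoint closed intervals $B_j'$, losing measure $\delta$. The images of the sets ${\cal M}\times B_j'$ are compact and disjoint, so they have disjoint bounded polygonal neighborhoods $O_j$.

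Multiply $e^{i\omega\phi}$ by a smooth, real, even function $\eta$ supported inside the square, with $\|1-\eta\|<\delta$. By the Fresnel integral, $v_\omega$ is within $\delta$ of the periodization of
\begin{equation}
-\frac if\,e^{i\omega|X|^2/2f}\,\Psi_\omega(X/f),
\label{focus}
\end{equation}
where
\[
\Psi_\omega(\xi)=\frac\omega{2\pi}\int\eta(Y)\,e^{i\omega[\psi(Y)-\xi\cdot Y]}dY .
\]
The function $\Psi_\omega$ is real because $\psi$ is odd. It is a sum of peaks of fixed width, centered at $Mq(m)/\omega$, which become orthogonal as $M\to\infty$. Fix $M$ so large that its norm outside $MO_j$ is $O(\delta)$ for all $\omega\in B_j'$.

Now let $f\to0$. Since $\Psi_\omega$ decreases rapidly, uniformly on $B$, the periodic copies and the quadratic phase in Eq.~(\ref{focus}) become negligible in $L^2(Q)$. Take $Q_j=fMO_j$, and add the rest of $Q$ to $Q_1$. This gives Eq.~(\ref{sort}). Finally, approximate $\phi$ uniformly by a step function. $\square$

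Build two mosaics of period $L$. The first, at $z=0$, has tiles cut from delay plates with $D=D_0+\phi$, where $D_0$ is large. The second, at $z=fL^2$, has the stack for $B_j$ on $LQ_j$. The delay plates are chosen after $\phi$, so their amplitude errors and exceptional sets can each be made to total less than $\delta$.

Send in a uniform pulse with $\omega\in B_j'$. Before each impact, replace its lateral envelope by a smooth one that vanishes near the tile edges and, at the second mosaic, outside $Q_j$. This costs $O(\delta)$. One margin at the edges serves for all $\omega$, because the envelopes below form compact families in $L^2(Q)$. With a profile $g$ that is short compared with this margin, Lemma~2(b) applies to each tile. Using Lemma~2(d) and Eqs.~(\ref{stack}) and (\ref{sort}), we find that the lateral envelope evolves as
\begin{equation}
1\to e^{i\omega\phi}\to v_\omega\to-\tau v_\omega\simeq\tau v_\omega^*
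\to\tau e^{-i\omega\phi}\to\tau ,
\end{equation}
with total error $O(\delta)$ and delay $2fL^2+2D_0$. On the return flight we used $v_\omega^*=e^{-if\Delta/2\omega}e^{-i\omega\phi}$.

We call this structure a \emph{spectral plate}. To any accuracy, it reflects normally incident light with amplitude $\tau(\omega)$ times a phase and sends nothing into other orders. At each regular $(\omega,\sigma)$, continuity extends this to a cone of directions about the normal. After a further set of measure $\delta$ is discarded, one cone serves for all $(\omega,\sigma)$.

\subsection{Separating the directions}

The cone may be very narrow, so each spectral plate must be hidden from most other light. We use the iterated Venetian blinds behind Falconer's digital sundial theorem~\cite{falconer}. Related sets of ideal mirrors were constructed in ray optics by Burdzy and Kulczycki~\cite{burdzy}. The following periodic version is not new in substance, and we include its short proof. Rays are written as $\mathbf x_\parallel=\mathbf y+\mathbf sz$, with slopes $\mathbf s\in[-s_*,s_*]^2$.

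\begin{lemma}
Let $C$ be a closed square of slopes and let $\delta>0$. Every horizontal layer contains a closed set of lateral period one that meets all rays with slope in $C$. For each slope farther than $\delta$ from $C$ in the maximum norm, it meets less than a fraction $\delta$ of the rays.
\end{lemma}

\emph{Proof.} Work first in the $xz$ plane, with an interval of slopes $I=[\alpha,\beta]$. A segment with vector $v$ casts a shadow of length $|p(s)|$, where $p(s)=v_x-sv_z$. Every affine function $p$ arises in this way.

Suppose we have $n$ segments per period, each with vector $v/n$. Cut each into $n'$ equal pieces, and replace each piece by a segment with the same midpoint and vector $v'/nn'$. The new shadow has length at most $|p'(s)|$. If $p'\ge p>0$ on $I$, it contains the old shadow for $s\in I$. For large $n'$ the new set is as close to the old one as we please, so no shadow with $|s|\le s_*$ grows by more than a prescribed amount.

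Start from a horizontal unit segment, $p=1$, and use in turn
\[
p_i(s)=\frac{s_i-s}{s_i-\beta},
\]
where $s_i$ decreases through a fine grid on $[\beta+\delta,s_*+\delta]$. On $I$ we have $1\le p_1\le p_2\le\cdots$. For each $s\in[\beta+\delta,s_*]$, some $|p_i(s)|$ is at most the grid spacing divided by $\delta$, and later steps keep that shadow small. Next pass to the constant $p_0$ equal to the maximum on $I$ of the last $p_i$. Repeat with $p_0(s-s_i)/(\alpha-s_i)$, where $s_i$ now increases through a fine grid on $[-s_*-\delta,\alpha-\delta]$. Finish with a constant. We obtain finitely many horizontal segments per period, with full shadows on $I$ and arbitrarily small shadows at slopes farther than $\delta$ from $I$.

Extend the segments along $y$ into strips and widen these slightly. Replace each strip by the same construction in the $yz$ plane, extended across its width. Do this in a layer so thin that a ray meeting the original strip stays within the widened one while crossing the layer. Choose the tolerance of the second construction small compared with $\delta$ divided by the number of strips. Rays with slope in $C$ still meet the set, while a mismatch in either component of the slope makes the shadow small. $\square$

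\subsection{The crystal}

We now prove Theorem~1, measuring rays by solid angle times the fraction of the cell. At an arbitrarily small cost in Eq.~(\ref{main}), we may ignore slopes outside $[-s_*,s_*]^2$ and take $\tau$ to be constant on each of finitely many products of an interval and a square of slopes. Only finitely many step functions of $\omega$ then occur. Choose a spectral plate for each, with amplitude error $O(\delta)$ and exceptional sets of total measure $O(\delta)$.

Choose $s_0<\delta$ so that all these plates accept angles up to $2s_0$. Choose $h$ so that a sheet at grazing angles between $s_0/2$ and $2s_0$ is a perfect mirror up to $O(\delta)$. Subdivide the squares of slopes into $C_1,\dots,C_J$, so small that each has an orthonormal frame in which all its directions are proportional to
\begin{equation}
\nu+s_1\mathbf e_1+s_2\mathbf e_2,\qquad|s_i/s_0-1|<\delta .
\end{equation}

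Apply Lemma~4 to $C_j$ in the layer $j<z<j+1$. With a small enough tolerance, all rays but a set of measure $\delta$ miss the sets belonging to other squares, and even small neighborhoods of those sets. Cover the $j$th set by small balls of radius $\varrho$, finitely many per cell. Near the center of each, put a square patch of side $4\varrho$ normal to $\nu$. Generic small displacements make the patches disjoint. A ray with slope in $C_j$ that meets a ball also meets its patch. For small $\varrho$, all rays but a set of measure $O(\delta)$ thus first strike the interior of a patch of their own layer.

A specularly reflected ray might be blocked on its way out, so we turn each patch into an array of corner reflectors. On its lit side, erect walls normal to $\mathbf e_1$ and to $\mathbf e_2$, with height $H$ and spacing $2s_0H$. When the reflections are unfolded, a ray that goes down to the patch and back travels $s_i/s_0$ spacings along $\mathbf e_i$. Except for a fraction $2\delta$ of entry points, it meets exactly one wall of each family. It then leaves in exactly the reversed direction, displaced by $O(H)$.

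Before its first impact, almost every ray keeps a positive distance from the other patches. For small $H$, both its incoming and its return paths are therefore clear. The entry points become equidistributed over the array as $H\to0$. We can thus fix $H$ so that all rays but a set of measure $O(\delta)$ are \emph{good}: they strike two walls and their own patch, avoid all edges, and escape upward.

Enlarge the arrangement by $L$. Replace each wall by a sheet of thickness $h$ and each patch by a piece of its spectral plate. This is the region $V$, and the substrate lies beneath it.

Around each good ray, a packet with a small enough envelope meets the conditions of Lemma~2. After rays of measure $\delta$ are discarded, one envelope $F$ serves for all. The packet undergoes only three impacts, and at each we discard strays of norm $O(\delta)$. The error therefore does not grow with the number of patches or layers, and
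\[
\|Sa_{\mathbf y}\|^2=\tau(\omega,\mathbf n)+O(\delta)+o(1)
\]
outside a set of $(\omega,\sigma,\mathbf n,\mathbf y)$ of measure $O(\delta)$. On that set, the left side lies in $[0,1]$. The estimate is uniform in $\sigma_s$ and in the substrate thickness, because the trial packets never reach the substrate.

Insert this in Eq.~(\ref{average}). For $\tau=0$ or $1$ the difference $N-\tau$ has a fixed sign, so we obtain a bound on
\[
\int|\hat F(\xi)|^2\,|N(\omega\mathbf n+\xi/L)-\tau(\omega,\mathbf n)|\,d\xi .
\]
Integrate over $\mathbf k=\omega\mathbf n$, $\sigma$, and $\sigma_s$, and shift $\mathbf k$ by $\xi/L$. Dominated convergence and the continuity of translations in $L^1$ give, for large $L$,
\begin{equation}
\int|N-\tau|\,d\omega\,d\Omega\,d\sigma\,d\sigma_s=O(\delta).
\end{equation}
Since $\delta$ is arbitrary, Markov's inequality makes the hypothesis of Lemma~1 hold, with any prescribed $\delta'$, outside an arbitrarily small set of $(\omega,\mathbf n)$. On that set $|{\cal E}-{\cal E}_0|\le1$. This proves Eq.~(\ref{main}). $\square$

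\subsection{Consequences}

First, take ${\cal E}_0=0$. The hemispherical emissivity, averaged over any band, can be made as small as desired. Rescaling the structure gives the same at any single prescribed frequency. For the materials of Ref.~\cite{stimpson}, Eq.~(\ref{floor}) keeps every one-dimensional structure above $1.2\times10^{-5}$, whereas the infimum in three dimensions is zero. The band may contain all but an arbitrarily small part of the Planck spectrum. Hence the total emissivity at a given temperature also has infimum zero, for any materials whose permittivities are continuous and lossy at all positive frequencies.

Second, blackbody emission need not be confined to band-edge resonances. It can fill whole bands on both sides of the gap, over the hemisphere and for both polarizations. It can also be restricted to any set of directions, with no symmetry required.

Third, the estimates are unaffected by further copies of $V$ placed beneath the first. Theorem~1 therefore holds for any positive number of periods of a triply periodic crystal.

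\section{CONCLUSION}

We have shown that a finite three-dimensional crystal of any absorbing material can approach any prescribed pattern of zero and blackbody emission, while planar structures cannot. The gap comes from sorting light by direction and frequency, with only grazing reflections on the way, before it reaches a mirror tuned to it. No Bloch band gap is assumed.

This is an existence result. The nested scales make the crystal extremely thick, and we have not estimated its thickness. We assume vacuum between the pieces, no mechanical supports, and a local permittivity even in very thin sheets. The approximation is in the mean, so it may fail on a small set of frequencies and directions. Within this model, no positive lower bound on emissivity can depend on the material, bandwidth, and angular range alone. The least thickness needed for a given gap depth remains to be found.

\end{document}
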